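\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{main}{Theorem}
\newtheorem{corm}[main]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}\newcommand{\Q}{\mathbf{Q}}
\newcommand{\cp}{\mathbf{CP}}\newcommand{\hp}{\mathbf{HP}}
\newcommand{\sph}{\mathbf{S}}
\newcommand{\ml}{\langle}\newcommand{\mr}{\rangle}
\newcommand{\sect}{\mathbf{sec}}
\newcommand{\SU}{\mathrm{SU}}\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\fh}{\mathfrak{h}}\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\re}{\operatorname{Re}}\newcommand{\im}{\operatorname{Im}}

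\begin{document}

\title{Weak Spherical Rank and Positively Curved Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C20, 53C24, 53C30}
\keywords{spherical rank, positive curvature, homogeneous spaces, Sasakian manifolds}
\maketitle

\section*{Introduction}

In this paper we show that weak spherical rank does not force a manifold to have the topology of a symmetric space, and we determine the homogeneous spaces on which it occurs under a lower curvature bound. The notion is due to K.\ Shankar, R.\ Spatzier and B.\ Wilking \cite{SSW}. All geodesics have unit speed, and CROSS stands for compact rank one symmetric space.

\begin{defn}
Let $M$ be a closed Riemannian manifold with $\sect\ge 1$. Its \emph{weak lower spherical rank} is at least $d$ if every geodesic $\gamma$ carries a $d$-dimensional space of normal Jacobi fields $J$ with $\ml R(J,\gamma')\gamma',J\mr=\|J\|^2$ at all times. For $\sect\le 1$ the same condition defines the \emph{weak upper spherical rank}.
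\end{defn}

The Berger spheres show that positive weak rank does not imply local symmetry. The paper \cite{SSW} ends by asking whether it still implies that $M$ is topologically a symmetric space. The answer is negative for both curvature bounds. To state the main result, let $W^6$, $W^{12}$, $W^{24}$ denote the Wallach flag manifolds, $B^7$, $B^{13}$ the Berger spaces, and $W^7_{p,q}$ the Aloff--Wallach spaces.

\begin{main}\label{thm1}
A closed, simply connected manifold admits a homogeneous metric of positive weak lower spherical rank if and only if it is diffeomorphic to a CROSS or to one of
\[
W^6,\quad W^{12},\quad W^{24},\quad W^7_{1,1},\quad B^7,\quad B^{13}.
\]
None of these six manifolds is homotopy equivalent to a symmetric space.
\end{main}

Thus among the positively curved homogeneous spaces the rank condition rules out the Aloff--Wallach spaces other than $W^7_{1,1}$, and nothing else. On $B^7$ the metric is the normal homogeneous Einstein metric, and its weak rank is at least $3$. Comparison with Wallach's list \cite{Wallach} gives the following.

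\begin{corm}
Every simply connected, even dimensional homogeneous space of positive curvature admits a metric of positive weak lower spherical rank.
\end{corm}

Without homogeneity there is not even a finiteness theorem.

\begin{main}\label{thm3}
Closed, simply connected $7$-manifolds of positive weak lower spherical rank occur in infinitely many homotopy types.
\end{main}

\begin{main}\label{thm4}
Every closed Sasakian manifold admits a metric of positive weak upper spherical rank. In particular, in each odd dimension $n\ge5$ there are simply connected examples with arbitrarily large total Betti number.
\end{main}

These results contrast with what is known for the other notions of rank. For $\sect\le-1$, U.\ Hamenst\"adt \cite{Ham} proved that the corresponding condition on Jacobi fields makes a compact manifold locally symmetric. For $\sect\ge-1$ the same conclusion was reached under pinching assumptions by D.\ Constantine \cite{Con} and by C.\ Connell, T.\ Nguyen and Spatzier \cite{CNS}.

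In positive curvature one obtains rigidity by asking for a \emph{parallel} field that makes curvature $1$ with the geodesic. For $\sect\le1$ this is the theorem of \cite{SSW}. Its proof passes through a special case of the Blaschke conjecture, a proof of which has since been announced in \cite{OAI}. For $\sect\ge1$ there are partial results of B.\ Schmidt, Shankar and Spatzier \cite{SSS}, and S.\ Lin \cite{Lin} settled dimension three with no curvature bound. For the weak notion, the non-symmetric examples given in \cite{SSW} and \cite{SSS} are metrics on spheres.

The manifolds we use are well known, and so is the fact that they carry positive curvature. For the homogeneous ones see \cite{Berger,Wallach,AW}, and for those of Theorem~\ref{thm3} see O.\ Dearricott \cite{Dea}. Our point is that for suitable metrics the \emph{minimum} of the curvature is attained along a Jacobi field on every geodesic. This Jacobi field generalizes the Hopf field used in \cite{SSW}. Foliations of the kind we need are close to those studied, with other aims, by A.\ Moroianu and U.\ Semmelmann \cite{MS}.

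We do not settle the other question on spherical rank raised in \cite{SSW}, namely whether $\sect\ge1$ and parallel fields of curvature $1$ characterize the CROSSes. We only observe that this fails for orbifolds. Table~\ref{table} summarizes the situation.

There are three sections. In Section 1 we give a criterion for a foliated manifold to admit metrics of positive weak rank. In Section 2 we prove Theorem~\ref{thm1}. The criterion covers five of the six spaces, while $B^7$ and the exclusion of the remaining Aloff--Wallach spaces need separate arguments. Section 3 contains the proofs of Theorems~\ref{thm3} and~\ref{thm4} and the orbifold examples.

\section{Constant Mixed Curvature implies Weak Spherical Rank}

We consider a Riemannian foliation with totally geodesic leaves in which all mixed planes have the same curvature. The argument has two steps. First, the vertical part of the velocity of a geodesic is a Jacobi field, and it spans a mixed plane with the velocity. Second, after the leaves are rescaled the mixed curvature becomes an extreme value of $\sect$.

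\subsection{Preliminaries}

We write $R(x,y,z,w)=\ml R(x,y)z,w\mr$, so that $R(x,y,y,x)=\sect(x,y)\|x\wedge y\|^2$, and we let $R_x=R(\cdot,x)x$ be the Jacobi operator.

It is convenient not to normalize the metric. Suppose that $\kappa>0$ and that $\sect\ge\kappa$ or $\sect\le\kappa$. For a unit vector $x$ the operator $R_x-\kappa$ is semidefinite on $x^\perp$. Hence for orthonormal $x,y$,
\begin{equation}\label{eigen}
\sect(x,y)=\kappa\quad\Longrightarrow\quad R_xy=\kappa y\quad\text{and}\quad R_yx=\kappa x.
\end{equation}
Call a normal Jacobi field $J$ \emph{extremal} if $R(J,\gamma',\gamma',J)=\kappa\|J\|^2$ at all times. By \eqref{eigen}, a normal field with this curvature property is a Jacobi field if and only if
\begin{equation}\label{osc}
J''=-\kappa J.
\end{equation}
The metric $\kappa g$ has positive weak spherical rank if and only if every geodesic of $g$ carries a nonzero extremal Jacobi field.

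\begin{lem}\label{closed}
The unit vectors whose geodesic carries an extremal Jacobi field of constant length $1$ form a closed set.
\end{lem}

\begin{proof}
Differentiating $\|J\|^2=1$ twice and using \eqref{osc} gives $\|J'\|^2=\kappa$. So the initial values of these fields are bounded, and we may pass to a limit.
\end{proof}

In all our examples the extremal fields have constant length. In the non-existence proof they are allowed to have zeros. The theorems therefore hold whichever convention one adopts on this point.

\subsection{A Jacobi field along every geodesic}

Let $\mathcal F$ be a Riemannian foliation of $(M,g)$ with totally geodesic leaves and $0<\dim\mathcal F<\dim M$. The letters $U,V,W$ denote vertical vectors, i.e., vectors tangent to the leaves, and $X,Y,Z$ denote horizontal vectors. A plane spanned by some $X$ and some $U$ is called \emph{mixed}.

\begin{lem}\label{jacobi}
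Write the velocity of a geodesic as $\gamma'=X+U$. Then $\|X\|$ and $\|U\|$ are constant, and
\[
J=\|X\|^2\,U-\|U\|^2X
\]
is a normal Jacobi field of constant length $\|X\|\,\|U\|$.
\end{lem}

\begin{proof}
Let $A$ and $T$ be O'Neill's tensors. The vertical part of $X'$ is $A_XX+T_UX$. It vanishes because $A$ is skew on horizontal vectors and $T=0$. Since $U'=-X'$, we get $\ml U',U\mr=0$.

Thus half the squared norm of the vertical part is a first integral of the geodesic flow. Its Hamiltonian flow commutes with the geodesic flow, and so it moves $\gamma$ through geodesics. The variation field is the fiber derivative of the Hamiltonian at $\gamma'$, which is $U$. Hence $U$ is a Jacobi field, and its normal part is $U-\|U\|^2\gamma'=J$.
\end{proof}

\subsection{The mixed curvature is extremal}

We call $\mathcal F$ \emph{admissible} if for some constant $c>0$,
\begin{equation}\label{adm}
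R(X,U,U,X)=c\,\|X\|^2\|U\|^2\qquad\text{and}\qquad R(X,Y,Z,U)=0.
\end{equation}
Let $g_t$ be obtained from $g$ by multiplying the metric on vertical vectors by $t>0$. The foliation is Riemannian and totally geodesic for every $g_t$. By the \emph{transverse curvature} we mean the sectional curvature of the local leaf spaces.

\begin{prop}\label{criterion}
Let $\mathcal F$ be an admissible foliation of a closed manifold $(M,g)$.
\begin{enumerate}
\item[(\textit{i})] Suppose the transverse curvature is positive, and the leaves are positively curved or one dimensional. Then $ct\,g_t$ has positive weak lower spherical rank for all small $t$.
\item[(\textit{ii})] Suppose the leaves are one dimensional. Then $ct\,g_t$ has positive weak upper spherical rank for all large $t$.
\end{enumerate}
\end{prop}

\begin{proof}
Norms and the tensor $A$ refer to $g$. Let $R^t$ be the curvature tensor of $g_t$ and $\check R$ that of the local leaf spaces. We use the standard formulas for the canonical variation (see \cite[Chapter 9]{Besse}):
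\begin{align*}
R^t(X,Y,Y,X)&=\check R(X,Y,Y,X)-3t\|A_XY\|^2, & R^t(X,Y,Z,U)&=t\,R(X,Y,Z,U),\\
R^t(X,U,U,X)&=t^2R(X,U,U,X), & R^t(U,V,W,X)&=0,\\
R^t(U,V,V,U)&=t\,R(U,V,V,U).
\end{align*}
The connection of $g_t$ depends affinely on $t$, and $R^t(X,Y,V,U)=t\,g(R^t(X,Y)V,U)$. So there is a constant $C$ with
\begin{equation}\label{cross}
|R^t(X,Y,V,U)|\le Ct\,\|X\wedge Y\|\,\|U\wedge V\|\qquad\text{for }t\le1.
\end{equation}

Every mixed plane has $g_t$-curvature $\kappa:=ct$. Let $D$ be $R^t$ minus the curvature tensor of constant curvature $\kappa$ for $g_t$. It has the symmetries of a curvature tensor, and it vanishes whenever an odd number of its arguments are vertical and the others are horizontal. Moreover $D(X,U,U,X)=0$. By polarization,
\[
\tau(X,Y,U,V):=D(X,U,V,Y)
\]
is skew in $X,Y$ and skew in $U,V$. This gives $D(X,V,Y,U)=\tau(X,Y,U,V)$, and the Bianchi identity gives $D(X,Y,V,U)=2\tau(X,Y,U,V)$.

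Now let $E=X+U$ and $F=Y+V$ be arbitrary vectors. Expanding, we find
\begin{align}
D(E,F,F,E)&=D(X,Y,Y,X)+D(U,V,V,U)\notag\\
&\qquad+2D(X,Y,V,U)+2D(X,V,Y,U)\notag\\
&=D(X,Y,Y,X)+D(U,V,V,U)+3R^t(X,Y,V,U).\label{expand}
\end{align}

For (\textit{i}), let $2b>0$ be a lower bound for the transverse curvature and for the curvature of the leaves. For small $t$ we have
\[
D(X,Y,Y,X)\ge b\,\|X\wedge Y\|^2,\qquad D(U,V,V,U)\ge bt\,\|U\wedge V\|^2 .
\]
If also $9C^2t\le4b^2$, then \eqref{cross} and \eqref{expand} show that $D(E,F,F,E)\ge0$. That is, $\sect\ge\kappa$.

For (\textit{ii}) we have $U\wedge V=0$, so \eqref{expand} reduces to
\[
D(E,F,F,E)=\check R(X,Y,Y,X)-3t\|A_XY\|^2-ct\,\|X\wedge Y\|^2 .
\]
This is nonpositive once $ct$ exceeds the maximum of the transverse curvature. Then $\sect\le\kappa$.

In both cases apply Lemma~\ref{jacobi} to $g_t$. If a geodesic is neither vertical nor horizontal, then $J\neq0$, and $J$ spans a mixed plane with $\gamma'$. So $J$ is extremal. Such geodesics are dense, and Lemma~\ref{closed} takes care of the others.
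\end{proof}

\section{The homogeneous case}

We rely on the classification of M.\ Berger, N.\ Wallach, S.\ Aloff and L.\ B\'erard-Bergery \cite{Berger,Wallach,AW,BB}. A complete proof is given in \cite{WZ}.

\begin{thm}\label{list}
A simply connected homogeneous Riemannian manifold of positive curvature is diffeomorphic to a CROSS or to one of $W^6$, $W^{12}$, $W^{24}$, $B^7$, $B^{13}$, or else it is isometric to
\[
W^7_{p,q}=\SU(3)/\{\operatorname{diag}(z^p,z^q,z^{-p-q})\},\qquad \gcd(p,q)=1,\quad pq(p+q)\ne0,
\]
with an $\SU(3)$-invariant metric.
\end{thm}

If two of $p$, $q$, $-p-q$ coincide, the space is $W^7_{1,1}$. A CROSS scaled to have minimal curvature $1$ has positive weak lower rank, because its curvature tensor is parallel. For Theorem~\ref{thm1} it remains to construct metrics on the six spaces, to exclude the other $W^7_{p,q}$, and to compare homotopy types.

We recall some standard facts (see \cite[Chapter 7]{Besse}). Let $G/H$ have base point $o$, reductive complement $\mathfrak n$ and an invariant metric. For $x\in\mathfrak n$ define a skew endomorphism $\Lambda_x$ of $\mathfrak n$ by
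\begin{equation}\label{nomizu}
2\ml\Lambda_xy,z\mr=\ml[x,y]_{\mathfrak n},z\mr+\ml[z,x]_{\mathfrak n},y\mr+\ml[z,y]_{\mathfrak n},x\mr .
\end{equation}
Along the curve $\exp(sx)o$, the field $\exp(sx)_*\varphi(s)$ has covariant derivative $\exp(sx)_*(\varphi'+\Lambda_x\varphi)$. In particular the curve is a geodesic if $\Lambda_xx=0$. If the metric is induced by a bi-invariant metric on $G$, then $\Lambda_xy=\frac12[x,y]_{\mathfrak n}$ and
\begin{equation}\label{normal}
R(x,y,y,x)=\|[x,y]_\fh\|^2+\tfrac14\|[x,y]_{\mathfrak n}\|^2 .
\end{equation}

\subsection{Five homogeneous fibrations}

Consider the following triples $H\subset K\subset G$.
\[
\begin{array}{c|ccc|cc}
G/H & G & K & H & K/H & G/K\\ \hline
W^6 & \SU(3) & \U(2) & T^2 & \sph^2 & \cp^2\\
W^7_{1,1} & \SU(3) & \U(2) & Z(K) & \mathbf{RP}^3 & \cp^2\\
W^{12} & \Sp(3) & \Sp(2)\Sp(1) & \Sp(1)^3 & \sph^4 & \hp^2\\
B^{13} & \SU(5) & \U(4) & \Sp(2)\cdot Z(K) & \mathbf{RP}^5 & \cp^4\\
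W^{24} & \mathrm F_4 & \Spin(9) & \Spin(8) & \sph^8 & \mathrm{Ca}\mathbf P^2
\end{array}
\]
Here $Z(K)$ is the center of $K$.

\begin{prop}
Each of these spaces $G/H$ has $G$-invariant metrics of positive weak lower spherical rank.
\end{prop}

\begin{proof}
Fix a bi-invariant metric on $G$ and decompose orthogonally $\mathfrak k=\fh\oplus\fp$ and $\mathfrak g=\mathfrak k\oplus\fm$. Then $G/H\to G/K$ is a Riemannian submersion with totally geodesic fibers. Its vertical space is $\fp$ and its horizontal space is $\fm$. The base is a CROSS and the fibers have constant positive curvature. By Proposition~\ref{criterion}(\textit{i}) it suffices to check \eqref{adm}.

The involution of the symmetric pair $(\mathfrak g,\mathfrak k)$ fixes $\fh$ and preserves the metric, so it preserves the curvature tensor of $G/H$ at $o$. It equals $+1$ on $\fp$ and $-1$ on $\fm$. Hence $R(X,Y,Z,U)=0$.

Since $[\fp,\fm]\subset\fm$, formula \eqref{normal} gives $R(X,U,U,X)=\frac14\|[U,X]\|^2$. So we need $(\operatorname{ad}U)^2$ to act on $\fm$ as a fixed negative multiple of $\|U\|^2$. In the first two rows $\fp\subset\mathfrak{su}(2)$ acts on $\fm=\C^2$ in the standard way, and this is clear.

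In the last three rows $\fp$ is the complement of $\mathfrak{spin}(r)$ in $\mathfrak{spin}(r+1)$, where $r=4,5,8$. The latter acts on $\fm=\mathbf H^2,\C^4,\R^{16}$ by a spin or half-spin representation. In the Clifford algebra $\fp$ consists of the products $u\,e_{r+1}$ with $u\in\R^r$, and $(u\,e_{r+1})^2=-|u|^2$.
\end{proof}

\subsection{The Berger space $B^7$}

Here $B^7=\SO(5)/\SO(3)$, and $\mathfrak n$ is the irreducible $7$-dimensional representation of $\SO(3)$. There is no invariant foliation. Its place is taken by the well known invariant $\mathrm G_2$-structure (cf.\ \cite{Bryant}).

\begin{prop}
The normal homogeneous metric on $B^7$, suitably scaled, has weak lower spherical rank at least $3$.
\end{prop}

\begin{proof}
The representation $\Lambda^3\mathfrak n$ has irreducible summands of dimensions $1,5,7,9,13$. So an invariant $3$-form on $\mathfrak n$ is unique up to scale. The action of $\SO(3)$ on $\mathfrak n$ factors through $\mathrm G_2$. Therefore $[x,y]_{\mathfrak n}$ is a multiple of the octonionic cross product. The multiple is not zero, since the pair is not symmetric. Hence for some $\kappa>0$,
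\[
\|\Lambda_xy\|^2=\tfrac14\|[x,y]_{\mathfrak n}\|^2=\kappa\,\|x\wedge y\|^2 .
\]
By \eqref{normal} we have $\sect\ge\kappa$, with equality exactly on the planes with $[x,y]_\fh=0$.

Let $x$ be a unit vector. The map $y\mapsto[x,y]_\fh$ goes from the $6$-dimensional space $x^\perp$ to the $3$-dimensional space $\fh$, so its kernel has dimension at least $3$. For $y\ne0$ in this kernel put $J(s)=\exp(sx)_*y$. This field makes curvature $\kappa$ with the geodesic $\exp(sx)o$. Since $\Lambda_x^2=-\kappa$ on $x^\perp$, it satisfies \eqref{osc}. So it is an extremal Jacobi field.
\end{proof}

\subsection{The other Aloff--Wallach spaces}

\begin{prop}\label{AW}
If $p$, $q$, $-p-q$ are nonzero and distinct, then no $\SU(3)$-invariant metric on $W^7_{p,q}$ has positive weak lower spherical rank.
\end{prop}

We first collect the few curvature terms that are needed. The curvature of these spaces is studied in detail in \cite{Put}.

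Write $\mathfrak n=V_0\oplus V_1\oplus V_2\oplus V_3$, where $V_0$ is a line of diagonal matrices and the other summands are the root spaces. Let $(i,j,k)$ be a cyclic permutation of $(1,2,3)$. We identify $V_i$ with $\C$ by means of the negative of the $(j,k)$ matrix entry. The diagonal torus $T^2$ rotates $V_i$ by a root $\alpha_i$, and $\alpha_1+\alpha_2+\alpha_3=0$.

By the assumption on $p$ and $q$ the four summands are inequivalent $H$-modules. So an invariant metric is a sum of multiples $s_i$ of $-\frac12\re\operatorname{tr}$ on the $V_i$. It is also invariant under right translation by $T^2$ and under complex conjugation. Rescale the coordinates so that each $V_i=\C$ is an isometry. For $x,y\in V_1\oplus V_2\oplus V_3$, matrix multiplication gives
\begin{equation}\label{bracket}
[x,y]_i=l_i\,\overline{(x_jy_k-x_ky_j)},\qquad l_i=\frac{s_i}{\sqrt{s_1s_2s_3}} .
\end{equation}

A unit vector $\xi\in V_0$ extends to an invariant unit Killing field. It is tangent to the fibers of the Riemannian submersion $W^7_{p,q}\to\SU(3)/T^2$. Up to sign, the curvature form of this circle bundle is
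\[
F(x,y)=\ml[x,y],\xi\mr=\sum_if_i\im(\bar x_iy_i),\qquad f_i=\frac{s_0\,\alpha_i(\xi)}{s_i}.
\]
Put
\[
\mu_i=\tfrac12(l_j+l_k-l_i),\qquad m_i=\mu_i\mu_j+\mu_i\mu_k-\mu_j\mu_k,\qquad h_i=\mu_i(f_j+f_k).
\]
Since $\mu_j+\mu_k=l_i$, we have
\begin{equation}\label{sumzero}
h_1+h_2+h_3=f_1l_1+f_2l_2+f_3l_3=0 .
\end{equation}

\begin{lem}\label{terms}
Let $x\in V_i$ be a unit vector and let $\hat x=\sqrt{-1}\,x\in V_i$.
\begin{enumerate}
\item[(\textit{i})] We have $\Lambda_xx=0$. The map $\Lambda_x$ interchanges $\R\hat x$ and $\R\xi$, with square $-f_i^2/4$ on their sum. It interchanges $V_j$ and $V_k$, with square $-\mu_i^2$ on their sum.
\item[(\textit{ii})] The operator $R_x$ preserves $\R\hat x$. It acts as $f_i^2/4$ on $\R\xi$, as $m_k$ on $V_j$, and as $m_j$ on $V_k$. The operator $R_\xi$ acts as $f_i^2/4$ on $V_i$.
\item[(\textit{iii})] For $y=y_j+y_k\in V_j\oplus V_k$ we have
\[
R(\xi,y,y,x)=\pm\tfrac12(h_k-h_j)\im(x\,y_jy_k).
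\]
\end{enumerate}
\end{lem}

\begin{proof}
From \eqref{nomizu} and \eqref{bracket} we get $\Lambda_xx=0$ and
\[
\Lambda_x\hat x=\tfrac12f_i\,\xi,\qquad \Lambda_x\xi=-\tfrac12f_i\,\hat x,\qquad
\Lambda_xy_j=\mu_i\,\overline{xy_j}\in V_k,\qquad \Lambda_xy_k=-\mu_i\,\overline{xy_k}\in V_j .
\]
This proves (\textit{i}).

Conjugation by a real diagonal matrix in $\SU(3)$ is an isometry that sends $x$ to $\pm x$, so it commutes with $R_x$. These four matrices act on $V_0,\dots,V_3$ by four different characters. Hence $R_x$ preserves each summand. The subgroup $\ker\alpha_i\subset T^2$ fixes $x$ and rotates $V_j$ and $V_k$, so $R_x$ is a scalar on each of these two spaces. In the same way $R_\xi$ is a scalar on each $V_i$. Since $\xi$ is a unit Killing field, $\sect(x,\xi)=\|\nabla_x\xi\|^2=f_i^2/4$.

The orbit $\SO(3)\cdot o$ is a component of the fixed set of complex conjugation, so it is totally geodesic. It carries a left invariant metric with an orthonormal basis $e_i=1\in V_i$ satisfying $[e_j,e_k]=l_ie_i$. By Milnor's formula \cite[Theorem 4.3]{Milnor}, its Ricci curvature in the direction $e_i$ is $2\mu_j\mu_k$. Solving for the sectional curvatures gives $\sect(e_j,e_k)=m_i$. This proves (\textit{ii}).

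Finally, O'Neill's formula for a circle bundle with geodesic fibers gives $R(\xi,y,y,x)=\pm\frac12(\nabla_yF)(y,x)$, where the derivative is taken on $\SU(3)/T^2$. There $\Lambda$ is given by the formulas above with the terms involving $\xi$ omitted, and
\[
(\nabla_zF)(u,w)=-F(\Lambda_zu,w)-F(u,\Lambda_zw).
\]
For $z\in V_i$, $u\in V_j$, $w\in V_k$ this equals $-h_i\im(zuw)$. It vanishes if $z=u$ lies in one root space and $w$ in another. Therefore
\[
(\nabla_yF)(y,x)=(\nabla_{y_j}F)(y_k,x)-(\nabla_{y_k}F)(x,y_j)=(h_k-h_j)\im(x\,y_jy_k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{AW}]
Suppose that $\sect\ge\kappa>0$ and that every geodesic carries a nonzero extremal Jacobi field. By Lemma~\ref{terms} we have $f_i^2/4\ge\kappa$ and $m_i\ge\kappa$ for all $i$. Since $2\mu_j\mu_k=m_j+m_k>0$ and $\mu_j+\mu_k=l_i>0$, all $\mu_i$ are positive. We shall use the identities
\begin{equation}\label{order}
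m_j-m_k=2\mu_i(\mu_j-\mu_k),\qquad m_i=\mu_i^2-(\mu_j-\mu_i)(\mu_k-\mu_i).
\end{equation}
The first shows that the $m_i$ are ordered in the same way as the $\mu_i$.

We claim that for each $i$ one of the following holds.
\begin{enumerate}
\item[(a)] $f_i^2/4=\kappa$.
\item[(b)] Two of the numbers $m_1,m_2,m_3$ are equal to $\kappa$.
\end{enumerate}
Let $x\in V_i$ be a unit vector. Then $\exp(sx)o$ is a geodesic. Write a nonzero extremal field along it as $\exp(sx)_*\varphi(s)$. By \eqref{eigen} and \eqref{osc}, $\varphi$ takes values in $N=\ker(R_x-\kappa)$ and solves
\begin{equation}\label{ode}
\varphi''+2\Lambda_x\varphi'+\Lambda_x^2\varphi=-\kappa\varphi .
\end{equation}
Both $R_x$ and $\Lambda_x$ preserve $\R\hat x\oplus\R\xi$ and $V_j\oplus V_k$. So we may assume that $\varphi$ lies in one of these two spaces. Call it $P\oplus P'$, where $P$ and $P'$ are the summands interchanged by $\Lambda_x$. There $\Lambda_x^2=-\nu^2$ with $\nu\ne0$, and $R_x$ is a scalar on each summand.

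One possibility is that $N$ contains both summands. Otherwise $\varphi$ lies in just one of them, say $P$. Then the $P'$-component of \eqref{ode} gives $\varphi'=0$, and the $P$-component gives $\nu^2=\kappa$.

For the space $\R\hat x\oplus\R\xi$ both possibilities give (a). For $V_j\oplus V_k$ the first gives (b). In the second we have $\mu_i^2=\kappa$ and, say, $m_j=\kappa$. Then $m_j$ is the smallest of the $m$'s, so $\mu_j$ is the smallest of the $\mu$'s. By \eqref{order},
\[
\kappa=m_j\le\mu_j^2\le\mu_i^2=\kappa .
\]
Hence $\mu_i=\mu_j$ and $m_i=m_j=\kappa$, which is (b). This proves the claim.

Suppose (a) holds for all $i$. Then $\sect(\xi,y)=\kappa$ for every unit vector $y\perp\xi$. By \eqref{eigen} we have $R_y\xi=\kappa\xi$, so Lemma~\ref{terms}(\textit{iii}) gives $h_1=h_2=h_3$. By \eqref{sumzero} these numbers vanish. Thus $f_j+f_k=0$ for all three pairs, and all $f_i$ are zero. This contradicts (a).

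So (b) holds, say $m_j=m_k=\kappa$. Then $\mu_j=\mu_k$ by \eqref{order}, and hence $s_j=s_k$. For unit vectors $x\in V_i$ and $y\in V_j\oplus V_k$ we have $\sect(x,y)=\kappa$, so $R_yx=\kappa x$. Now Lemma~\ref{terms}(\textit{iii}) gives $h_j=h_k$. Therefore $f_j=f_k$, and so $\alpha_j(\xi)=\alpha_k(\xi)$.

This says that the $i$-th diagonal entry of $\xi$ is zero. Since $\fh$ is orthogonal to $\xi$ for the trace form, two of $p$, $q$, $-p-q$ coincide. This contradicts our assumption.
\end{proof}

\subsection{The six spaces are not symmetric}

Suppose that one of the six spaces is homotopy equivalent to a symmetric space $S$. We may take $S$ to be compact and simply connected, and of the same dimension.

The odd dimensional spaces have odd torsion (see for instance \cite{Ziller}):
\[
H^4(W^7_{1,1})=\Z_3,\qquad H^4(B^7)=\Z_{10},\qquad H^6(B^{13})=\Z_5 .
\]
But the simply connected compact symmetric spaces of the classical groups and of $\mathrm G_2$ have no odd torsion (cf.\ \cite{MT}). All other irreducible ones have dimension at least $16$.

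For $d=2,4,8$ the flag manifold $W^{3d}$ is $(d-1)$-connected with $\pi_d=\Z^2$. Its rational cohomology ring is $\Q[a,b]/(a^2+ab+b^2,a^3)$, with generators of degree $d$. The form $a^2+ab+b^2$ is not a multiple of a square, so no nonzero class of degree $d$ has square zero. If $S$ were a nontrivial product, one factor would have dimension $d$, and its top class would have square zero. So $S$ is irreducible. But then its first nonzero homotopy group is cyclic, as one sees from Cartan's list or from \cite{BottS}. This contradiction completes the proof of Theorem~\ref{thm1}.

\section{Further Examples}

On a Sasakian manifold the Reeb field $\xi$ is a unit Killing field with
\[
R(E,F)\xi=\ml F,\xi\mr E-\ml E,\xi\mr F .
\]
Its orbits therefore form an admissible foliation with $c=1$. On a $3$-Sasakian manifold the same identity holds for three orthonormal Killing fields. They span an admissible foliation with $c=1$ whose leaves have curvature $1$. We refer to \cite{BG} for these facts.

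\subsection{Eschenburg spaces}

For $p=(p_1,p_2,p_3)$ with positive real entries let
\[
N_p=\Bigl\{u\in\sph^{11}\subset\mathbf H^3\ \Big|\ \sum_a p_a\,\bar u_a\,\mathbf i\,u_a=0\Bigr\}.
\]
It is invariant under the flow $u_a\mapsto e^{\mathbf ip_a\theta}u_a$ and under right multiplication by $\Sp(1)$. We use the following result from \cite{BGM}.

\begin{thm}[Boyer, Galicki, Mann]
Let $p_1,p_2,p_3$ be pairwise coprime positive integers. Then $\mathcal S(p)=N_p/\sph^1$ is a closed, simply connected $7$-manifold. Its quotient metric is $3$-Sasakian, with the $\Sp(1)$-orbits as leaves. The group $H^4(\mathcal S(p))$ is cyclic of order $p_1p_2+p_2p_3+p_3p_1$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm3}]
We need the transverse curvature of $\mathcal S(p)$ to be positive when the ratios of the $p_a$ are close to $1$. This is known (see \cite{Dea}), and it can be seen as follows.

The gradients of the three equations defining $N_p$ are independent, and along $N_p$ they are tangent to the sphere. So $N_p$ is a compact submanifold that varies smoothly with $p$. The four Killing fields that generate the flow and the $\Sp(1)$-action are nonzero and mutually orthogonal along $N_p$. They span a Riemannian foliation of $N_p$, which depends only on the ray through $p$. For $p$ as in the theorem above, its local leaf spaces are those of $\mathcal S(p)$.

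By the equations of Gauss and O'Neill, the minimum of the transverse curvature is continuous in $p$. For $p=(1,1,1)$ the leaf space is the Grassmannian of $2$-planes in $\C^3$ with an $\SU(3)$-invariant metric. This is $\cp^2$ with a Fubini--Study metric. Hence the minimum is positive for all nearby $p$.

Now take $p=(r-1,r,r+1)$ with $r$ even and large. These integers are pairwise coprime. By Proposition~\ref{criterion}(\textit{i}), $\mathcal S(p)$ admits a metric of positive weak lower spherical rank. Its fourth cohomology group has order $3r^2-1$, so different values of $r$ give different homotopy types.
\end{proof}

\subsection{Sasakian manifolds}

\begin{proof}[Proof of Theorem~\ref{thm4}]
The first statement is Proposition~\ref{criterion}(\textit{ii}) applied to the Reeb foliation. For the second, let $n=2m+1$ with $m\ge2$, and consider the link
\[
\{z_0^d+\dots+z_{m+1}^d=0\}\cap\sph^{2m+3}.
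\]
It is a simply connected Sasakian $n$-manifold. It is a circle bundle over the Fermat hypersurface of degree $d$, and its $m$-th Betti number is the dimension of the primitive middle cohomology of that hypersurface. This dimension is
\[
\tfrac1d\bigl((d-1)^{m+2}+(-1)^m(d-1)\bigr),
\]
which tends to infinity with $d$.
\end{proof}

Brieskorn's exotic spheres and the compact Heisenberg nilmanifolds are Sasakian as well \cite{BG}. So a manifold of positive weak upper spherical rank can be an exotic sphere, and it can be aspherical. All these examples are odd dimensional. We do not know whether positive weak upper rank is rigid in even dimensions.

\subsection{Weighted projective spaces}

We end with an observation on the stronger notion of rank. Let $a_0,\dots,a_m$ be positive integers, not all equal, with $m\ge2$. Let $\Xi=\sqrt{-1}\operatorname{diag}(a_0,\dots,a_m)$, and let $O$ be the quotient of the unit sphere $\sph^{2m+1}$ by the circle that $\Xi$ generates. This is a Riemannian orbifold of dimension $n=2m$ with $\sect\ge1$.

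A geodesic of $O$ lifts to a horizontal great circle $c(s)=\cos(s)\,u+\sin(s)\,v$. For a horizontal unit vector $e\perp c'$, O'Neill's formula gives
\[
\sect(c',e)=1+3\,\frac{\ml\Xi c',e\mr^2}{\|\Xi c\|^2}.
\]
A constant vector $e$ orthogonal to $u$, $v$, $\Xi u$ and $\Xi v$ is horizontal along $c$. It projects to a parallel field that makes curvature $1$ with the geodesic. So every geodesic of $O$ carries $n-2$ independent fields of this kind.

The remaining eigenvalue of the Jacobi operator is $1+3\|\Xi c\wedge\Xi c'\|^2/\|\Xi c\|^4$. Here $\Xi c\wedge\Xi c'=\Xi u\wedge\Xi v$ is constant and nonzero. The length of the Killing field is not constant on $O$, so this eigenvalue varies along some geodesic. Thus $O$ is not locally symmetric. Any proof of rigidity for $\sect\ge1$ and parallel fields must therefore distinguish manifolds from orbifolds.

\begin{table}[ht]
\small
\begin{center}
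\begin{tabular}{|c|p{5.6cm}|p{4cm}|}\hline
\textbf{Bound} & \textbf{Extremal Jacobi fields} & \textbf{Extremal parallel fields}\\ \hline\hline
$\sect\le1$ & infinitely many homotopy types in each odd dimension $\ge5$ (Theorem~\ref{thm4}) & isometric to a CROSS \cite{SSW}\\ \hline
$\sect\ge1$ & exactly six homogeneous spaces besides the CROSSes (Theorem~\ref{thm1}); infinitely many homotopy types in dimension $7$ (Theorem~\ref{thm3}) & partial results \cite{SSS,Lin}; not rigid for orbifolds\\ \hline
\end{tabular}
\end{center}
\smallskip
\caption{Spherical rank for closed, simply connected manifolds.}
\label{table}
\end{table}

\begin{thebibliography}{BGM94}

\bibitem[AW75]{AW} S.\ Aloff and N.\ Wallach, \emph{An infinite family of distinct $7$-manifolds admitting positively curved Riemannian structures}, Bull. Amer. Math. Soc. 81 (1975), 93--97.

\bibitem[BB76]{BB} L.\ B\'erard-Bergery, \emph{Les vari\'et\'es riemanniennes homog\`enes simplement connexes de dimension impaire \`a courbure strictement positive}, J. Math. Pures Appl. 55 (1976), 47--67.

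\bibitem[Ber61]{Berger} M.\ Berger, \emph{Les vari\'et\'es riemanniennes homog\`enes normales simplement connexes \`a courbure strictement positive}, Ann. Scuola Norm. Sup. Pisa 15 (1961), 179--246.

\bibitem[Bes87]{Besse} A.\ Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem[BS58]{BottS} R.\ Bott and H.\ Samelson, \emph{Applications of the theory of Morse to symmetric spaces}, Amer. J. Math. 80 (1958), 964--1029.

\bibitem[BG08]{BG} C.\ Boyer and K.\ Galicki, \emph{Sasakian geometry}, Oxford University Press, 2008.

\bibitem[BGM94]{BGM} C.\ Boyer, K.\ Galicki and B.\ Mann, \emph{The geometry and topology of $3$-Sasakian manifolds}, J. Reine Angew. Math. 455 (1994), 183--220.

\bibitem[Bry87]{Bryant} R.\ Bryant, \emph{Metrics with exceptional holonomy}, Ann. of Math. 126 (1987), 525--576.

\bibitem[CNS17]{CNS} C.\ Connell, T.\ Nguyen and R.\ Spatzier, \emph{Hyperbolic rank rigidity for manifolds of $\frac14$-pinched negative curvature}, arXiv:1705.02437.

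\bibitem[Con07]{Con} D.\ Constantine, \emph{$2$-frame flow dynamics and hyperbolic rank rigidity in nonpositive curvature}, arXiv:0705.1853.

\bibitem[Dea04]{Dea} O.\ Dearricott, \emph{Positive sectional curvature on $3$-Sasakian manifolds}, Ann. Global Anal. Geom. 25 (2004), 59--72.

\bibitem[Ham91]{Ham} U.\ Hamenst\"adt, \emph{A geometric characterization of negatively curved locally symmetric spaces}, J. Differential Geom. 34 (1991), 193--221.

\bibitem[Lin16]{Lin} S.\ Lin, \emph{Curvature free rigidity for higher rank three-manifolds}, arXiv:1608.04810.

\bibitem[Mil76]{Milnor} J.\ Milnor, \emph{Curvatures of left invariant metrics on Lie groups}, Adv. Math. 21 (1976), 293--329.

\bibitem[MT91]{MT} M.\ Mimura and H.\ Toda, \emph{Topology of Lie groups, I and II}, Amer. Math. Soc., 1991.

\bibitem[MS11]{MS} A.\ Moroianu and U.\ Semmelmann, \emph{Clifford structures on Riemannian manifolds}, Adv. Math. 228 (2011), 940--967.

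\bibitem[OAI26]{OAI} OpenAI, \emph{The metric Blaschke theorem}, preprint, September 2026, github.com/openai/math.

\bibitem[P\"ut99]{Put} T.\ P\"uttmann, \emph{Optimal pinching constants of odd dimensional homogeneous spaces}, Invent. Math. 138 (1999), 631--684.

\bibitem[SSS14]{SSS} B.\ Schmidt, K.\ Shankar and R.\ Spatzier, \emph{Positively curved manifolds with large spherical rank}, arXiv:1409.7606.

\bibitem[SSW03]{SSW} K.\ Shankar, R.\ Spatzier and B.\ Wilking, \emph{Spherical rank rigidity and Blaschke manifolds}, arXiv:math/0305177.

\bibitem[Wal72]{Wallach} N.\ Wallach, \emph{Compact homogeneous Riemannian manifolds with strictly positive curvature}, Ann. of Math. 96 (1972), 277--295.

\bibitem[WZ18]{WZ} B.\ Wilking and W.\ Ziller, \emph{Revisiting homogeneous spaces with positive curvature}, J. Reine Angew. Math. 738 (2018), 313--328.

\bibitem[Zil07]{Ziller} W.\ Ziller, \emph{Examples of Riemannian manifolds with non-negative sectional curvature}, arXiv:math/0701389.

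\end{thebibliography}

\end{document}
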